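```latex
\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem*{t1}{Theorem 1}
\newtheorem*{t2}{Theorem 2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Bound States and Continuum Dissolution]{Bound States and Continuum Dissolution\\
for Two-Electron Dirac--Coulomb Operators\\ at Physical Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the unprojected two-electron Dirac--Coulomb operator with nuclear coupling $\nu$ and
repulsion $\gamma$, where $0<\gamma\le\nu\le\frac1{10}$. This includes helium at the true value of
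the fine structure constant. In the energy range of the atomic levels, we prove that no
eigenfunction has the exponential tail set by its ionization energy, and that there are at most
finitely many eigenvalues. So the Rydberg series is lost, as Brown and Ravenhall predicted. We do
not exclude finitely many eigenfunctions with anomalously fast decay.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Our subject is the Dirac--Coulomb operator on $L^2(\R^6;\C^4\otimes\C^4)$,
\begin{equation}\label{1.1}
H=h_1+h_2+\gamma W,\qquad h=\alpha\cdot p+\beta-\frac{\nu}{|x|},\qquad W=\frac1{|x_1-x_2|}.
\end{equation}
Here $\alpha,\beta$ are the Dirac matrices in the standard representation, and a subscript says on
which electron an operator acts. We assume throughout that
\begin{equation}\label{1.2}
0<\gamma\le\nu\le\tfrac1{10}.
\end{equation}
In nature, $\gamma\approx1/137$ and $\nu=Z\gamma$, so \eqref{1.2} covers the nuclear charges
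$1\le Z\le13$.

The spectrum of $h$ consists of $\R\setminus(-1,1)$ and eigenvalues $E_0<E_1<\cdots$ tending to
$1$, with $E_0=\sqrt{1-\nu^2}$. The atomic levels are expected in $[2E_0,\Sigma)$, where
$\Sigma=1+E_0$ is the ionization threshold. For $E\in[2E_0,\Sigma]$, put
\begin{equation}\label{1.3}
\omega=E-E_0,\qquad \kappa=\sqrt{1-\omega^2}\le\nu .
\end{equation}
If one electron stays in the ground state of $h$, the other has energy $\omega$. So a bound state
should decay like $e^{-\kappa|x_j|}$, up to powers, as one electron is removed. For $\gamma=0$,
there are infinitely many eigenvalues $E_0+E_n$, and their eigenfunctions do just that.

These eigenvalues are embedded in a continuum in which one electron has positive energy and the
other negative energy. In 1951, Brown and Ravenhall \cite{BR} argued that the repulsion must
dissolve them, so that $H$ has no bound states. This is the usual reason for replacing $H$ by a
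projected operator \cite{Su}, and computations with complex scaling support it \cite{PBK}. To prove
it is one of the open problems collected by Derezi\'nski \cite{De}. Absence of eigenvalues is
stated in Okaji--Kalf--Yamada \cite{OKY}, but their argument passes to an operator that agrees with
$H$ only as a form on antisymmetric functions. This leaves a gap; see Deckert--Oelker \cite{DO} and,
for further work on $H$, Oelker \cite{Oe}. We know of no complete published proof. The prediction
raises three questions:
\begin{enumerate}
\item Is there an eigenfunction with the expected decay? The ground state of nonrelativistic
helium decays at exactly the rate given by its ionization energy \cite{HO}. We will show that no
eigenfunction of $H$ with energy in $[2E_0,\Sigma)$ does.
\item Is there a Rydberg series? Helium has infinitely many bound states in the Schr\"odinger
theory \cite{Ka,Zh} and in the projected Dirac theory \cite{MV}. We will show that $H$ has no such
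series.
\item Is the point spectrum empty? Here we fall short. Our results leave room for finitely many
eigenfunctions in $[2E_0,\Sigma)$ that decay faster than expected, and they say nothing about other
energies.
\end{enumerate}

We do not need to know whether $H$ is essentially selfadjoint. By Hardy's inequality, $H$ maps
$L^2$ to the Sobolev space $H^{-1}$. A \emph{realization} of $H$ is its restriction to a subspace
$\D\subset\{u\in L^2: Hu\in L^2\}$ on which it is symmetric, and which is invariant under dilations,
under simultaneous rotations of the two electrons, and under multiplication by smooth functions
that are bounded with all their derivatives. The closure of $H$ on $C_0^\infty$ is a realization.
By Kato's inequality, so is $H$ on $\{u\in H^{1/2}:Hu\in L^2\}$. Fix any realization. We will prove:

\begin{t1}
There is $\varepsilon>0$ such that every eigenfunction $\psi$ of $H$ with eigenvalue
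$E\in[2E_0,\Sigma)$ obeys
\begin{equation}\label{1.4}
e^{(\kappa+\varepsilon)|x_j|}\psi\in L^2,\qquad j=1,2 .
\end{equation}
\end{t1}

\begin{t2}
$H$ has at most finitely many eigenvalues in $[2E_0,\Sigma)$, counting multiplicity.
\end{t2}

\noindent{\it Remarks.} 1. Both theorems are false for $\gamma=0$. They hold at every point of the
range \eqref{1.2}, and the proofs involve no expansion in $\gamma$ or in $1/Z$.

2. They apply to all solutions of $H\psi=E\psi$ with finite kinetic energy. If $H$ is essentially
selfadjoint on $C_0^\infty$, they apply to all $L^2$ solutions.

3. No permutation symmetry is assumed, so antisymmetric states are included.

\smallskip
The mechanism is this. Far from the nucleus, a Dirac wave with decay rate $\kappa$ can have energy
$-\omega$ as well as $\omega$. The dipole part of $W$ lets the outer electron drop from $\omega$ to
$-\omega$ while the inner one is lifted to $E_0+2\omega$, which lies in the continuum. A state with
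the tail $e^{-\kappa|x_2|}$ would therefore radiate. The reasoning resembles Aks' proof that
scattering implies production \cite{Aks}. To isolate the tail, we use complex dilations \cite{BC},
exponential weights \cite{CT}, and, as in \cite{Si}, the Phragm\'en--Lindel\"of principle. The
technical difficulty is that $H$ is not elliptic and $W$ is not relatively bounded.

Section~\ref{s2} collects facts about dilations. Section~\ref{s3} proves the estimates that replace
ellipticity. We find the tail of an eigenfunction in Section~\ref{s4}, show that its coefficient
vanishes in Section~\ref{s5}, and prove the two theorems in Section~\ref{s6}. The appendix evaluates
the one integral that has to be nonzero.

\section{Dilations and the One-Electron Operator}\label{s2}

Replacing $\D$ by the graph closure of $\D+H^1$, we may assume that $H$ is closed and
$H^1\subset\D$. We write $r=|x_2|$, and $\|u\|_t$ for the $L^2$ norm of $u$ over the shell
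$t\le r\le t+1$. On $\R^d$, define $A$ by $(e^{-itA}u)(x)=e^{dt/2}u(e^tx)$. Put
$u_\theta=e^{\theta A}u$ and $\lambda=e^{i\theta}$, and let
\begin{gather*}
K=H-\beta_1-\beta_2,\qquad B=E-\beta_1-\beta_2,\\
d_\lambda=\alpha\cdot p+\lambda\beta,\qquad h_\lambda=d_\lambda-\nu/|x|,\\
L=K-\lambda B=h_{\lambda,1}+h_{\lambda,2}+\gamma W-\lambda E .
\end{gather*}
The first lemma is a form of Weidmann's virial argument \cite{We}.

\begin{lemma}\label{L2.1}
Let $\psi\in\D$ and $H\psi=E\psi$. Let $f$ be analytic and of at most exponential growth in
$|\im s|\le2$, with $\psi$ in the domains of $f(A)$ and $f(A+i)$. Then $f(A)\psi\in\D$,
\[
Kf(A)\psi=Bf(A+i)\psi,\qquad \jb{f(A)\psi,Bf(A)\psi}=0 .
\]
In particular, if $\psi_\theta$ exists, then $L\psi_\theta=0$.
\end{lemma}

\begin{proof}
$K$ is homogeneous of degree $-1$, so $\psi^t=e^{-itA}\psi$ obeys $K\psi^t=e^tB\psi^t$. Since $K$ is
symmetric on $\D$, $(e^t-e^{t'})\jb{\psi^t,B\psi^{t'}}=0$. By continuity, the form of $B$ vanishes on
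the closed span of the $\psi^t$, which contains $f(A)\psi$. For $f(s)e^{-\varepsilon s^2}$, the
other claims follow by integrating $\psi^t$ against the Fourier transform, which is $O(e^{-2|t|})$.
Let $\varepsilon\downarrow0$ and use that $K$ is closed.
\end{proof}

\begin{lemma}\label{L2.2}
Let $m_k=(1+|x_1|)^N(1+r)^qe^{kr}$. If $u_{\pm\pi/4}$ exist and
$m_{k/\sqrt2}\,u_{\pm\pi/4}\in L^2$, then $m_ku\in L^2$.
\end{lemma}

\begin{proof}
Let $m_k^\zeta$ be $m_k$ with each $|x_j|$ replaced by $\zeta|x_j|$. For $v$ of compact support,
$\jb{v,m_k^\zeta e^{-iA\log\zeta}u}$ is analytic and of exponential type in $|\arg\zeta|<\pi/4$. Real
dilations are unitary, so on the two boundary rays it is bounded by $C\|v\|$ with $C$ independent of
$v$. By Phragm\'en--Lindel\"of, the same bound holds at $\zeta=1$.
\end{proof}

Let $\varphi_m$, $m=\pm\frac12$, be the normalized ground states of $h$. Each is
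$|x|^{E_0-1}e^{-\nu|x|}$ times a smooth function of $\hat x=x/|x|$; see \cite[Section~7.4]{Th}. So
$\jb{x}^N\varphi_{m,\theta}\in H^1$ for all $N$ when $|\theta|<\pi/2$. The following is standard; compare
\cite{Se}.

\begin{lemma}\label{L2.3}
For $|\theta|<\pi/2$, the spectrum of $h_\lambda$ on $H^1$ consists of the curves
$\pm\sqrt{p^2+\lambda^2}$, $p\in\R$, and the eigenvalues $\lambda E_n$. The Riesz projection for
$\lambda E_0$ is $\Pi=\sum_m\jb{\varphi_{m,-\theta},\cdot\,}\varphi_{m,\theta}$.
\end{lemma}

\begin{proof}
The resolvents of $h_\lambda$ and $d_\lambda$ differ by a compact operator, and the complement of the
curves is connected. So any other point $z$ of the spectrum is a discrete eigenvalue. Separation of
variables \cite[Section~7.4]{Th} does not require a real mass. It shows that $\nu z/k-\sqrt{l^2-\nu^2}$
is a nonnegative integer for some integer $l\ge1$, where $k=\sqrt{\lambda^2-z^2}$ and $\re k>0$. Thus
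$z=\lambda E_n$. The formula for $\Pi$ is the analytic continuation of the one for real positive mass.
\end{proof}

Let $w=W-1/r$. For $r\ge1$ and $\varphi$ a function of $x_1$,
\begin{equation}\label{2.1}
\|w(\cdot,x_2)\varphi\|\le Cr^{-2}\|\jb{x_1}^2\varphi\|_{H^1}.
\end{equation}
Indeed, $|w|\le2|x_1|/r^2$ where $|x_1|\le r/2$, and elsewhere $|w|\le4(W+1)|x_1|^2/r^2$, to which
Hardy's inequality applies.

For $u\in L^2(\R^6)$, write $\Pi_1u=\sum_m\varphi_{m,\theta}\otimes(Ju)_m$. So $Ju$ is a function of $x_2$
with values in $\C^2\otimes\C^4$, and
\begin{equation}\label{2.2}
(h_\lambda-\lambda\omega)Ju=JLu-\gamma JWu,\qquad |JWu(x_2)|\le C\jb{r}^{-1}\|u(\cdot,x_2)\| .
\end{equation}
In particular, $\|Ju\|_{H^1}\le C(\|u\|+\|Lu\|)$. All statements about the second electron have
mirror images for the first, with the same proofs.

\section{Estimates at Infinity}\label{s3}

Split $u$ into components $u_{++},u_{-+},u_{+-},u_{--}$ according to the signs of $\beta_1,\beta_2$,
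and let $u^\flat=u-u_{++}$. The virial identity forces $u^\flat$ to be small. We now show that it
cannot be small for a sequence that escapes in position or in momentum, unless one electron stays in
the ground state.

\begin{proposition}\label{P3.1}
Let $E\in[2E_0,\Sigma]$, $|\theta|\le\pi/4$, and $\eta\in\R^3$. Suppose $\phi_n\to0$ weakly, while
$(L+i\alpha_2\cdot\eta)\phi_n$, $\Pi_1\phi_n$, and $\Pi_2\phi_n$ tend to zero in $L^2$. Suppose that
either
\begin{enumerate}
\item[(a)] $\eta=0$, or
\item[(b)] $|\theta|=\pi/4$, $|\eta|\le\kappa/\sqrt2$, and $\phi_n$ is supported in $r\ge n$.
\end{enumerate}
Then
\begin{equation}\label{3.1}
\|\phi_n\|\le\tfrac{13}2\|\phi_n^\flat\|+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Take a partition $\sum_{k=0}^3\chi_k^2=1$ with bounded derivatives such that $|x_1|,|x_2|\le4$ on the
support of $\chi_0$; $|x_1|\le2$ and $|x_2|\ge3$ on that of $\chi_1$; $|x_2|\le2$ and $|x_1|\ge3$ on
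that of $\chi_2$; and $|x_1|,|x_2|\ge1$ on that of $\chi_3$. Let $R_n\to\infty$ so slowly that $4R_n<n$
and $\chi_0(x/R_n)\phi_n\to0$ in $H^{-1}$. Each $u=\chi_k(x/R_n)\phi_n$ obeys
$(L+i\alpha_2\cdot\eta)u\to0$ and $\Pi_ju\to0$, because the commutators are $O(1/R_n)$. By summing
squares, it is enough to prove \eqref{3.1} for each $u$. In case (b), only $k=1,3$ occur.

\smallskip
{\it One electron far away} ($k=1$; the case $k=2$ is its mirror image). Here
\begin{equation}\label{3.2}
(h_{\lambda,1}+d_{\lambda,2}+i\alpha_2\cdot\eta-\lambda E)u\to0 .
\end{equation}
First let $\theta=0$, so that $\eta=0$, and write $d$ for the free Dirac operator of the second
electron. Since $\Pi_1u\to0$ and $E<1+E_1$, up to $o(1)$ the vector $u$ is the sum of a part on which
$h_1>0$, $d\le-1$, and a part on which $h_1<0$, $d\ge2$. The matrix $\beta_2$ commutes with $h_1$,
and its compression to either sign of $d$ is $d^{-1}$. So
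$\jb{u,\beta_2u}\le\frac12\|u\|^2+o(1)$, which gives $\|u\|\le2\|u^\flat\|+o(1)$.

Now let $\theta>0$; negative $\theta$ is similar. We claim that the operator in \eqref{3.2} is
invertible on the range of $1-\Pi_1$, so that $u\to0$. Take the Fourier transform in $x_2$. Let $z_2$
be an eigenvalue of the matrix $\alpha\cdot(p+i\eta)+\lambda\beta$, with unit eigenvector $v$, and let
$m=\jb{v,\beta v}$. Pair the eigenvalue equation with $v$ and with $\beta v$. Since
$i\beta\alpha\cdot\eta$ is Hermitian and anticommutes with $\beta$, we get
\[
\im z_2\le m\sin\theta+|\eta|,\qquad m\re z_2\ge\cos\theta-|\eta|\sqrt{1-m^2}.
\]
If $m>0$, the Schwarz inequality gives $\re z_2\ge(\cos^2\theta-\eta^2)^{1/2}\ge\omega\cos\theta$. By
Lemma~\ref{L2.3}, a point $z_1\ne\lambda E_0$ in the spectrum of $h_\lambda$ has $\im z_1\le\sin\theta$,
and either $\im z_1\le0$ or $\re z_1\ge E_1\cos\theta$. Hence
\[
\im(z_1+z_2)\le\sin\theta+|\eta|<E\sin\theta\quad\text{or}\quad
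\re(z_1+z_2)\ge(E_1+\omega)\cos\theta>E\cos\theta .
\]
So $z_1+z_2\ne\lambda E$ and each fiber is invertible. As $|p|\to\infty$, the two eigenprojections of
the matrix stay bounded and $|\im z_2|\le|\eta|+o(1)$. Then $\lambda E-z_2$ stays away from the strip
$|\im z|\le\sin\theta$, which contains the numerical range of $h_\lambda$. So the inverses are
uniformly bounded, proving the claim.

\smallskip
{\it A second order equation.} For the other two regions, let $V$ be the total potential,
$\pi_1=\sigma_1\cdot p_1$, and $\pi_2=\sigma_2\cdot(p_2+i\eta)$, with $\sigma$ the Pauli matrices. Apply
$\lambda E$, $\pi_1$, and $\pi_2$ to the $++$, $-+$, and $+-$ components of
$(L+i\alpha_2\cdot\eta)u$, and add. In $H^{-2}$,
\begin{equation}\label{3.3}
(Q+\lambda EV)u_{++}=-2\pi_1\pi_2u_{--}-\pi_1Vu_{-+}-\pi_2Vu_{+-}+o(1),
\end{equation}
where $Q=p_1^2+(p_2+i\eta)^2+\lambda^2E(2-E)$. Let $q=(p_1,p_2+\eta\tan\theta)$ and
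$N=q^2+(0.99\nu)^2$. Since $|\eta|\le\kappa\cos\theta$ and
\[
E(2-E)-\kappa^2=(1-E_0)(2E-1-E_0)\ge\nu^2\,\frac{3E_0-1}{1+E_0}\ge0.99\nu^2,
\]
we have
\begin{equation}\label{3.4}
\re(\bar\lambda Q)=\cos\theta\,\bigl[q^2+E(2-E)-\eta^2/\cos^2\theta\bigr]\ge N/\sqrt2 .
\end{equation}
As matrices, $\|\pi_1\|=|q_1|$ and $\|\pi_2\|\le|q_2|+\nu$. So both $2\|\pi_1\|\|\pi_2\|$ and
$|q|(\|\pi_1\|^2+\|\pi_2\|^2)^{1/2}$ are at most $1.43N$. Suppose that
$\|Vv\|\le c\|\,|q|v\|$ for all $v\in H^1$. Taking adjoints, we see that $Q^{-1}$ applied to the right
side of \eqref{3.3} has norm at most
\begin{equation}\label{3.5}
2.03\sqrt{1+c^2}\,\|u^\flat\|+o(1).
\end{equation}
Hardy's inequality is unchanged by a shift of momentum, so
$\|v/|x_j|\|\le2\|\,|q_j|v\|$ and $\|Wv\|\le\sqrt2\|\,|q|v\|$.

\smallskip
{\it Neither electron far away} ($k=0$). We may take $c=3\sqrt2\nu\le0.43$. The part of $u$ with
$|q|\le M$ tends to zero for each $M$, and the part of $Q^{-1}Vu_{++}$ with $|q|\ge M$ is $O(1/M)$. So
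\eqref{3.3} and \eqref{3.5} give $\|u_{++}\|\le3\|u^\flat\|+o(1)$.

\smallskip
{\it Both electrons far away} ($k=3$). The nuclear potentials are $o(1)$, so \eqref{3.3} holds with
$V=\gamma W$, and $c=\sqrt2\gamma\le0.15$. Let $S=Q+\lambda E\gamma W$. By \eqref{3.4} and $W\ge0$, the
operators $S$ and $S^*$ are invertible from $H^2$ to $L^2$, and
\[
\|v\|\,\|S^*v\|\ge\jb{v,Nv}/\sqrt2\ge0.99\sqrt2\,\nu\,\|v\|\,\|\,|q|v\|\ge0.99\nu\|v\|\,\|Wv\| .
\]
Thus $\|S^{-1}Q\|\le1+E\gamma\|S^{-1}W\|\le3.03$. With \eqref{3.5},
$\|u_{++}\|\le6.3\|u^\flat\|+o(1)$. Since $1+6.3^2<(13/2)^2$, \eqref{3.1} follows.
\end{proof}

\begin{theorem}\label{T3.2}
{\rm(i)} Let $E\in[2E_0,\Sigma]$ and $|\theta|\le\pi/4$. If $\phi_n\to0$ weakly, and $L\phi_n$,
$\Pi_1\phi_n$, $\Pi_2\phi_n$, and $\jb{\phi_n,B\phi_n}$ tend to zero, then $\|\phi_n\|\to0$.

{\rm(ii)} There are $\delta\in(0,\frac12)$, $R$, and $C$ with the following property. Let
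$E\in[2E_0,\Sigma]$, $\theta=\pm\pi/4$, and
\[
a=\kappa/\sqrt2+\delta .
\]
If $\phi\in\D$ is supported in $r\ge R$, and $F(x_2)$ is real and bounded with Lipschitz constant at
most $a$, then
\begin{equation}\label{3.6}
\|e^F\phi\|\le C\|e^FL\phi\|+C\|e^F\Pi_1\phi\| .
\end{equation}
\end{theorem}

\begin{proof}
Let $\|\phi_n\|=1$ and $s_n=\|\phi_n^\flat\|$. Then $\jb{\phi_n,B\phi_n}\ge2s_n^2-(2-E)$, and
$2-E\le0.0102$. So if
\begin{equation}\label{3.7}
\jb{\phi_n,B\phi_n}\le s_n/5+o(1),
\end{equation}
then $s_n^2\le0.0051+s_n/10+o(1)$. This gives $\limsup s_n<1/7$, which is incompatible with
\eqref{3.1}. Applied to a normalized subsequence, this proves (i).

For (ii), we first claim that, for suitable $\delta,R,C$ and all $|\eta|\le a$,
\begin{equation}\label{3.8}
\|\phi\|\le C\|(L+i\alpha_2\cdot\eta)\phi\|+C\|\Pi_1\phi\| .
\end{equation}
If not, it fails with $\delta=1/n$ and $R=C=n$ for some unit vectors $\phi_n$. Pass to a subsequence
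along which the energies and the vectors $\eta$ converge. With the limiting parameters, case (b) of
Proposition~\ref{P3.1} applies. Since $\jb{\phi_n,K\phi_n}$ is real,
\[
\sin\theta\,\jb{\phi_n,B\phi_n}=\jb{\phi_n,\alpha_2\cdot\eta\,\phi_n}+o(1).
\]
As $\alpha_2$ reverses the sign of $\beta_2$, the right side is at most $2|\eta|s_n+o(1)$ in modulus.
This gives \eqref{3.7}, a contradiction.

Now mollify $F$ on a scale $\ell^2$. This changes $F$ by $O(\ell^2)$, keeps $|\nabla F|\le a$, and makes
the second derivatives $O(\ell^{-2})$. We have $e^FLe^{-F}=L+i\alpha_2\cdot\nabla F$. Take a partition
$\sum\zeta_k(x_2)^2=1$ adapted to cubes of side $\ell$, and apply \eqref{3.8} to $\zeta_ke^F\phi$, with
$\eta$ the value of $\nabla F$ at the center of the cube. On summing squares, the errors total
$O(1/\ell)\|e^F\phi\|$. Fixing $\ell$ large gives \eqref{3.6}.
\end{proof}

\section{The Ionization Tail}\label{s4}

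In this section and the next, $\psi$ is an eigenfunction with eigenvalue $E\in[2E_0,\Sigma)$, so
$\kappa>0$. The next proof follows the pattern of Froese--Herbst \cite{FH}, with weights that are
functions of $A$ as in M\o ller--Westrich \cite{MW}.

\begin{theorem}\label{T4.1}
$\psi_\theta$ exists for $\theta$ in a neighborhood of $[-\pi/4,\pi/4]$.
\end{theorem}

\begin{proof}
Let $\theta$ be the supremum of the $t\ge0$ for which $e^{tA}\psi$ exists, and suppose $\theta\le\pi/4$.
For small $\varepsilon>0$, put $t=\max(0,\theta-\varepsilon/2)$ and
\[
f_n(s)=\frac{e^{ts}}{e^{-\varepsilon s}+1/n}.
\]
Then $f_n(s)\uparrow e^{(t+\varepsilon)s}$, so $\|f_n(A)\psi\|\to\infty$ and the normalized vectors tend
weakly to zero. Also $f_n(s+i)/f_n(s)=\lambda+O(\varepsilon)$, uniformly in $n$ and real $s$. By
Lemma~\ref{L2.1} and a diagonal argument, there are unit vectors $\phi_k\to0$ weakly with $L\phi_k\to0$
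and $\jb{\phi_k,B\phi_k}=0$.

By \eqref{2.2}, $J\phi_k$ is bounded in $H^1$, so it tends to zero in $L^2_{\rm loc}$. The operator
$d_\lambda-\lambda\omega$ is invertible because $p^2+\lambda^2\kappa^2\neq0$. Applying its inverse to
\eqref{2.2}, cut off to $r\ge\ell$, gives $\limsup\|J\phi_k\|\le C/\ell$. So $\Pi_1\phi_k\to0$, and likewise
$\Pi_2\phi_k\to0$. This contradicts Theorem~\ref{T3.2}(i). Negative angles are handled in the same way.
\end{proof}

From now on, assume that $\psi$ has definite total angular momentum. Then $J\psi$ lies in finitely
many partial waves. With $\theta=0$, put $g=J\psi$ and $\psi^\perp=(1-\Pi_1)\psi$. At a general angle,
$g_\theta=J\psi_\theta$ and $\psi^\perp_\theta=(1-\Pi_1)\psi_\theta$. Let
\[
D_\lambda=d_\lambda-\frac{\nu-\gamma}{r},\qquad b=\frac{(\nu-\gamma)\omega}{\kappa}\ge0 .
\]
By \eqref{2.1} and \eqref{2.2},
\begin{equation}\label{4.1}
\|(D_\lambda-\lambda\omega)g_\theta\|_t\le Ct^{-2}\|\psi_\theta\|_t,\qquad t\ge1 .
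\end{equation}

\begin{theorem}\label{T4.2}
{\rm(i)} As $r\to\infty$, $rg(r\hat x)=r^be^{-\kappa r}(g^\infty(\hat x)+o(1))$, where
$(i\kappa\alpha\cdot\hat x+\beta-\omega)g^\infty(\hat x)=0$.

{\rm(ii)} $\jb{x_1}^N\jb{r}^{5/4-b}e^{\kappa r}\psi^\perp\in L^2$ for every $N$.

{\rm(iii)} If $g^\infty=0$, then $e^{(a-\delta/2)r}\psi_{\pm\pi/4}\in L^2$.
\end{theorem}

\begin{proof}
Let $\theta=\pm\pi/4$. Let $\chi(x_2)$ be smooth, $0$ for $r\le R$, and $1$ for $r\ge R+1$. Apply
\eqref{3.6} to $\chi\psi_\theta$ with $F=-a\min(|r-t|,n)$, and let $n\to\infty$. This gives
\begin{equation}\label{4.2}
\|\psi_\theta\|_t\le C\|e^{-a|r-t|}g_\theta\|+Ce^{-at}.
\end{equation}

Let $y(r)$ be the finite vector of radial functions of $rg_\theta$. It is bounded for $r\ge1$, since
$g_\theta\in H^1$. The coefficient matrix of the radial system for $D_\lambda-\lambda\omega$ has
eigenvalues $\pm(\lambda\kappa-b/r)+O(r^{-2})$. Diagonalize its constant term, and remove the
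off-diagonal $1/r$ terms by a substitution $y\mapsto(1+T/r)y$. Then \eqref{4.1} becomes
\[
y_\pm'=\pm(\lambda\kappa-b/r)y_\pm+v_\pm,\qquad \int_t^{t+1}|v_\pm|\le Ct^{-2}\|\psi_\theta\|_t .
\]
Put $\Gamma(r)=r^be^{-\lambda\kappa r}$, and take $r_0$ so large that $|\Gamma|$ decreases beyond $r_0$. Then
\begin{equation}\label{4.3}
y_+(r)=-\frac1{\Gamma(r)}\int_r^\infty\Gamma v_+,\qquad
y_-(r)=\Gamma(r)\Bigl(c+\int_{r_0}^r\frac{v_-}{\Gamma}\Bigr).
\end{equation}

Let $\rho_n(r)=|\Gamma(\min(r,n))|$ and $X_n=\sup_{r\ge r_0}|y|/\rho_n<\infty$. Since
$|(\log\rho_n)'|\le a-\delta/4$, \eqref{4.2} gives $\|\psi_\theta\|_t\le(CX_n+C')\rho_n(t)$ for $t\ge r_0$.
Here $C$ is independent of $r_0$, and both constants are independent of $n$. Because $\rho_n$ and
$|\Gamma|/\rho_n$ are nonincreasing, \eqref{4.3} yields $X_n\le CX_n/r_0+C''$. For large $r_0$, this bounds
$X_n$ uniformly in $n$. Hence
\begin{equation}\label{4.4}
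\|\psi_\theta\|_t=O(|\Gamma(t)|),
\end{equation}
and \eqref{4.3} shows that $y_+/\Gamma\to0$ and that $y_-/\Gamma$ has a limit.

If this limit is zero, then $y_-=-\Gamma\int_r^\infty v_-/\Gamma$. Repeat the argument with
$\rho_n=|\Gamma|\exp(-\frac34\delta\min(r,n))$, for which $\rho_n/|\Gamma|$ is nonincreasing. It gives
\begin{equation}\label{4.5}
\|\psi_\theta\|_t=O(t^be^{-(a-\delta/4)t}).
\end{equation}

By Theorem~\ref{T4.1} and Mellin inversion, the radial functions $Y$ of $rg$ extend analytically to
$|\arg r|\le\pi/4$, where they are $O(|r|^{-1/2})$. Those of $rg_\theta$ are $\lambda^{1/2}Y(\lambda r)$. So
$r^{-b}e^{\kappa r}Y(r)$ is of exponential type and has limits along both boundary rays. By the theorems
of Phragm\'en and Lindel\"of, the two limits agree and are also the limit along the real axis. This
proves (i), the algebraic condition being $y_+/\Gamma\to0$. With \eqref{4.5}, it also proves (iii).

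For (ii), note that $\psi^\perp_\theta\in\D$ and $L\ps^{}i^\perp_\theta=-\gamma[w,\Pi_1]\psi_\theta$. By
\eqref{2.1} and \eqref{4.4},
\[
\|\jb{x_1}^NL\psi^\perp_\theta\|_t=O(t^{-2}|\Gamma(t)|).
\]
The mirror image of \eqref{4.4} gives $\jb{x_1}^N\psi^\perp_\theta\in L^2$. Let
$F=\kappa r/\sqrt2+(\frac54-b)\log(r+r_1)$, with $r_1$ so large that $|F'|\le a$. Then
$e^F\jb{x_1}^NL\chi\psi^\perp_\theta\in L^2$, since $\sum t^{-3/2}<\infty$. As $\Pi_1\psi^\perp_\theta=0$,
\eqref{3.6} with the weights $\min(F,n)$ gives $e^F\psi^\perp_\theta\in L^2$.

Next apply \eqref{3.6} to $m_n\chi\psi^\perp_\theta$, where $m_n=\jb{x_1}^N(1+\jb{x_1}/n)^{-N}$. We have
$|\nabla m_n|\le N\jb{x_1}^{N-1}$ and $\|\Pi_1m_n\|\le C$. So, by induction on $N$,
$e^F\jb{x_1}^N\psi^\perp_\theta\in L^2$. Lemma~\ref{L2.2} gives (ii).
\end{proof}

\section{Vanishing of the Tail}\label{s5}

This is the only section that uses $\gamma\ne0$. We work at $\theta=0$ and write $D$ for $D_\lambda$.

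\begin{theorem}\label{T5.1}
$g^\infty=0$.
\end{theorem}

We will test $\psi$ against products of one-electron solutions. Their properties, listed next, follow
from the formulas for the radial solutions in terms of confluent hypergeometric functions
\cite[Section~7.4]{Th} and the large argument asymptotics of those functions.

For $\mu>1$ and $m=\pm\frac12$, let $f_{\mu,m}$ be the $p_{1/2}$ solution of $hf=\mu f$ that is regular at
the origin; see the appendix. It is smooth in $\mu$. For $N$ large and $l\le2$,
$\jb{x}^{-N}\partial_\mu^lf_{\mu,m}$ is bounded in $H^1$, locally uniformly in $\mu$.

For $\xi$ near $-\omega$, let $j_\xi$ be the $\C^2\otimes\C^4$-valued solution of $Dj=\xi j$ that is regular
at the origin, in any one partial wave. It is analytic in $\xi$. With $k=k(\xi)=\sqrt{1-\xi^2}$ and
$b'=-(\nu-\gamma)\xi/k$, the function $r^{1-b'}e^{-kr}j_\xi(r\hat x)$ converges as $r\to\infty$, uniformly in a
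complex neighborhood of $-\omega$. Call its limit at $\xi=-\omega$ $j^\infty(\hat x)$. This is not zero, because
$D$ has no negative eigenvalues. By Cauchy's estimates,
\begin{equation}\label{5.1}
r\,\partial_\xi^lj_\xi=(\omega r/\kappa)^l\,r^{b'}e^{kr}(j^\infty+o(1)),\qquad l=0,1,2,
\end{equation}
as $r\to\infty$ and $\xi\to-\omega$.

\begin{proof}[Proof of Theorem~\ref{T5.1}]
Let $\Phi_\xi=\sum_mf_{E-\xi,m}\otimes j_{\xi,m}$, and let $\chi(x_2)$ be smooth, $0$ for $r\le1$, and $1$
for $r\ge2$. Then
\[
(H-E)\chi\Phi_\xi=\gamma w\chi\Phi_\xi-i(\alpha_2\cdot\nabla\chi)\Phi_\xi .
\]
Take $\xi$ slightly less than $-\omega$, so that $k<\kappa$. By Theorem~\ref{T4.2}, we can pair this with
$\psi$ and integrate by parts, with no contribution from infinity. Thus
\[
T(\xi):=\jb{w\chi\Phi_\xi,\psi}=\gamma^{-1}\jb{i(\alpha_2\cdot\nabla\chi)\Phi_\xi,\psi}.
\]
The right side involves only $r\le2$, and $\psi$ decays faster than any power of $|x_1|$. So
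\begin{equation}\label{5.2}
T''(\xi)=O(1)\quad\text{as }\xi\uparrow-\omega .
\end{equation}

We now compute $T''$ from the left side. Since $b+b'\ge0$,
\[
I(\xi):=\int_1^\infty r^{b+b'-1}e^{-(\kappa-k)r}\,dr\to\infty\quad\text{as }\xi\uparrow-\omega .
\]
If the integrand is multiplied by a bounded factor that tends to zero as $r\to\infty$, the result is
$o(I)$. By \eqref{2.1}, \eqref{5.1}, and Theorem~\ref{T4.2}(ii), the contribution of $\psi^\perp$ to $T''$ is
at most $C\sum_{t\ge1}t^{b+b'-5/4}e^{-(\kappa-k)t}=o(I)$.

For the contribution of $\Pi_1\psi$, let $\tau$ be the Pauli matrices acting on the index $m$, and let
$M=\chi\,\tau\cdot x_2/r^3$. By Theorem~\ref{TA}, this contribution to $T$ is $c(E-\xi)\jb{j_\xi,Mg}$ plus a
function that is $C^2$ near $-\omega$. Moreover $c(E+\omega)\ne0$, because $E+\omega\ge3E_0>1+E_0$. From
$Dj_\xi=\xi j_\xi$,
\begin{equation}\label{5.3}
(\xi-\omega)\jb{j_\xi,Mg}=\jb{j_\xi,M(D-\omega)g}-i\jb{j_\xi,(\alpha\cdot\nabla M)g}.
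\end{equation}
By \eqref{4.1} and Theorem~\ref{T4.2}, $\|M(D-\omega)g\|_t=O(t^{b-4}e^{-\kappa t})$. For $r\ge2$,
\[
\alpha\cdot\nabla M=r^{-3}\Xi,\qquad \Xi=\alpha\cdot\tau-3(\alpha\cdot\hat x)(\tau\cdot\hat x).
\]
By \eqref{5.1}, the right side of \eqref{5.3} and its first derivative are $o(I)$. In its second
derivative, only the last term is of order $I$. We conclude that
\[
T''(\xi)=I(\xi)\Bigl(\frac{i\omega\,c(E+\omega)}{2\kappa^2}\int_{S^2}(j^\infty)^*\,\Xi\,g^\infty+o(1)\Bigr).
\]
By \eqref{5.2}, the integral vanishes for every partial wave.

What remains is linear algebra. Let $\rho=\kappa/(1+\omega)$. The condition in Theorem~\ref{T4.2}(i) and
the corresponding condition $(-i\kappa\alpha\cdot\hat x+\beta+\omega)j^\infty=0$ say that
\[
g^\infty=\begin{pmatrix}u\\ i\rho\,\sigma\cdot\hat x\,u\end{pmatrix},\qquad
j^\infty=\begin{pmatrix}i\rho\,\sigma\cdot\hat x\,v\\ v\end{pmatrix}.
\]
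Use an orthonormal frame whose third vector is $\hat x$, with superscripts for components. Since
$(1-\rho^2)/(1+\rho^2)=\omega$,
\begin{equation}\label{5.4}
(j^\infty)^*\,\Xi\,g^\infty=(1+\rho^2)\,v^*\bigl[\omega(\sigma^1\tau^1+\sigma^2\tau^2)-2\sigma^3\tau^3\bigr]u .
\end{equation}
As the partial wave varies, $v$ runs through an orthogonal basis of $L^2(S^2;\C^2\otimes\C^2)$. So the
matrix in brackets annihilates $u(\hat x)$ at every point. This matrix is invertible, since
$\sigma^3\tau^3$ is unitary and the first term has norm at most $2\omega<2$. Hence $u=0$.
\end{proof}

\section{Finiteness of the Point Spectrum}\label{s6}

To count eigenfunctions, we need the improved decay with constants that depend neither on the energy
nor on the angular momentum. A standard Carleman computation supplies them. Put
$a'=a-\delta/2$ and $\theta=\pm\pi/4$.

\begin{lemma}\label{L6.1}
There is $C$ such that every eigenfunction $\psi$ with $E\in[2E_0,\Sigma)$ and definite total angular
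momentum obeys
\[
\|\jb{x_j}^{-1/2}e^{a'|x_j|}\psi_\theta\|\le C\|\psi_\theta\|,\qquad j=1,2 .
\]
\end{lemma}

\begin{proof}
Take $j=2$. By Theorems~\ref{T4.2}(iii) and \ref{T5.1}, all the weighted norms below are finite. Let
$z=\lambda^2\kappa^2$, which is purely imaginary. Write $p^2=p_r^2+\Lambda^2/r^2$, where
$p_r=-i(\partial_r+1/r)$ and $\Lambda$ is the orbital angular momentum. Then
\begin{gather*}
P:=e^{a'r}(p^2+z)e^{-a'r}=P_1+iP_2,\\
P_1=p^2-a'^2,\qquad P_2=2a'(p_r+t),\qquad t=\im z/2a' .
\end{gather*}
For $v\in H^2(\R^3)$ supported in $r\ge1$,
\begin{equation}\label{6.1}
\|Pv\|^2=\|P_1v\|^2+\|P_2v\|^2+4a'\|r^{-3/2}\Lambda v\|^2 .
\end{equation}
We have $|t|\le\kappa/\sqrt2$, so $a'^2-t^2\ge\delta^2/4$. Also
\[
a'^2-t^2=(p_r-t)P_2/2a'+\Lambda^2/r^2-P_1 .
\]
Apply this to $v$, pair with $v/r$, and use \eqref{6.1}. The result is
$\|r^{-1/2}v\|^2\le C\|Pv\|(\|Pv\|+\|r^{-1/2}v\|)$, so
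\begin{equation}\label{6.2}
\|r^{-1/2}v\|\le C\|Pv\| .
\end{equation}

Let $f=(d_\lambda-\lambda\omega)g_\theta$ and $u=(p^2+4)^{-1}g_\theta$. Then
\[
(p^2+z)u=(p^2+4)^{-1}(d_\lambda+\lambda\omega)f,\qquad g_\theta=(p^2+z)u+(4-z)u .
\]
The operator acting on $f$ is convolution with a kernel that is integrable against $e^{|x|}$. So
\eqref{6.2}, applied to $e^{a'r}u$ cut off near the origin, gives
\[
\|\jb{r}^{-1/2}e^{a'r}g_\theta\|\le C\|e^{a'r}f\|+C\|g_\theta\|\le C\|\jb{r}^{-1}e^{a'r}\psi_\theta\| .
\]
The last step uses \eqref{2.2}, and the $H^1$ bound on $g_\theta$ for $r\le1$. Now apply \eqref{3.6} to
$\psi_\theta$ cut off to $r\ge R$, with truncations of $F=a'r-\frac12\log(r+1/\delta)$. We get
\[
\|\jb{r}^{-1/2}e^{a'r}\psi_\theta\|\le C\|\jb{r}^{-1}e^{a'r}\psi_\theta\| .
\]
The part of the right side that comes from large $r$ is absorbed by the left side.
\end{proof}

\begin{proof}[Proof of Theorem 2]
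The eigenspaces are closed and rotation invariant. So if the theorem fails, there is an infinite
orthogonal sequence of eigenfunctions $\psi_n$, each of definite total angular momentum, whose
eigenvalues converge to some $E\in[2E_0,\Sigma]$. Normalize them by
$\max_\pm\|\psi_{n,\pm\pi/4}\|=1$. Then $\|\psi_n\|\le1$, so $\psi_n\to0$ weakly. Testing against vectors
with bounded spectral support for $A$ shows that $\psi_{n,\pm\pi/4}\to0$ weakly as well.

The functions $J\psi_{n,\pm\pi/4}$ are bounded in $H^1$. They are uniformly small at infinity by
Lemma~\ref{L6.1}, since $a'\ge\delta/2$. So $\Pi_1\psi_{n,\pm\pi/4}\to0$, and the same holds for $\Pi_2$. By
Lemma~\ref{L2.1}, the other hypotheses of Theorem~\ref{T3.2}(i) hold at the limiting energy. Thus
$\psi_{n,\pm\pi/4}\to0$ in norm for both signs, contrary to the normalization.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Theorem~2, $\psi$ is a finite sum of eigenfunctions of definite total angular momentum. For each of
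these, Theorems~\ref{T4.2}(iii) and \ref{T5.1}, Lemma~\ref{L2.2}, and their mirror images give
\eqref{1.4} with $\varepsilon=\delta/\sqrt2$.
\end{proof}

\appendix
\section{A Dipole Integral for the Ground State}

Put $s=E_0$ and $t=\nu/(1+s)=(1-s)/\nu$. In this appendix, $r=|x|$. With $\chi_m$ the standard basis of
$\C^2$, and up to normalizing constants,
\[
\varphi_m=r^{s-1}e^{-\nu r}\begin{pmatrix}\chi_m\\ it\,\sigma\cdot\hat x\,\chi_m\end{pmatrix},\qquad
f_{\mu,m}=\frac1r\begin{pmatrix}-G\,\sigma\cdot\hat x\,\chi_m\\ iF\chi_m\end{pmatrix}.
\]
Here $(G,F)$ is the solution of
\begin{equation}\label{A.1}
F'=\frac Fr+\Bigl(1-\mu-\frac\nu r\Bigr)G,\qquad G'=-\frac Gr+\Bigl(1+\mu+\frac\nu r\Bigr)F
\end{equation}
with $G\sim r^s$ at the origin. It is real and bounded for $\mu>1$.

\begin{theorem}\label{TA}
For $\mu>1$ and $|x_2|\ge1$,
\[
\jb{f_{\mu,m'},w(\cdot,x_2)\varphi_m}=c(\mu)\,\frac{(\tau\cdot x_2)_{m'm}}{|x_2|^3}+O(e^{-\nu|x_2|/2}).
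\]
The function $c$ is smooth, and the error bound holds for two $\mu$-derivatives, locally uniformly in
$\mu$. Moreover, $c(\mu)=0$ only if $\mu=1+E_0$.
\end{theorem}

\noindent{\it Remark.} Zeros of this kind at relativistic energies are known in the theory of
photoionization \cite{LP}. What we need is that there are no others.

\begin{proof}
The density $f_{\mu,m'}^*\varphi_m$ is a nonzero constant times
$r^{s-2}e^{-\nu r}(G-tF)(\tau\cdot\hat x)_{m'm}$. It has angular momentum one and decays exponentially. So
the multipole expansion gives the formula, with $c(\mu)$ a nonzero multiple of $v\cdot X_1$, where
\[
v=\begin{pmatrix}1\\-t\end{pmatrix},\qquad
X_n=\int_0^\infty r^{s+n}e^{-\nu r}\begin{pmatrix}G\\F\end{pmatrix}dr\quad(n\ge-1).
\]
Integrating \eqref{A.1} against $r^{s+n}e^{-\nu r}$ gives $MX_n=N_nX_{n-1}$ for $n\ge0$, with
\[
M=\begin{pmatrix}\mu-1&\nu\\-\nu&\mu+1\end{pmatrix},\qquad
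N_n=\begin{pmatrix}-\nu&1+s+n\\1-s-n&-\nu\end{pmatrix}.
\]
We have $\det M=\mu^2-s^2\ne0$. Both columns of $N_0$ are multiples of $v$, so $X_0=c_0M^{-1}v$ for some
$c_0$. If $c_0$ were zero, then $X_n=0$ for all $n\ge0$. The Laplace transform of $r^s(G,F)$ would then
vanish to infinite order at $\nu$, and hence identically. So $c_0\ne0$. Finally,
\begin{gather*}
v^TM=(\mu-s)v^T,\qquad v^TN_1=(-t,\,3),\\
(\mu^2-s^2)M^{-1}v=\bigl(\mu+2-s,\ t(2+s-\mu)\bigr)^T,
\end{gather*}
and therefore
\[
v\cdot X_1=\frac{4c_0t\,(1+s-\mu)}{(\mu-s)(\mu^2-s^2)}.\qedhere
\]
\end{proof}

\end{document}
```

One typographical correction: in the proof of Theorem 4.2(ii), `L\ps^{}i^\perp_\theta` should read `L\psi^\perp_\theta`.
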